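\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\aut}{Aut}
\begin{document}

\title{Almost all finite subgroups of the mapping class group are abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conjugacy classes of finite abelian subgroups of the mapping class group $\mathcal M_\sigma$ are enumerated exactly, for every group and signature. For the number $N(\sigma)$ of conjugacy classes of all finite subgroups, an asymptotic formula is proved with relative error exponentially small in $\sqrt\sigma$, and the non-abelian classes are shown to lie within this error. The lower and upper limits of $\log_2N(\sigma)/\sqrt\sigma$ are $\sqrt8$ and $4$.
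\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $\sigma\ge2$, and let $\mathcal M_\sigma$ be its group of orientation preserving mapping classes. Broughton and Wootton \cite{BW} gave a method for counting the conjugacy classes of elementary abelian subgroups of $\mathcal M_\sigma$, obtained partial results for other abelian groups, and observed that their methods do not reach non-abelian groups. In this paper we count the abelian classes exactly, and we determine asymptotically the number $N(\sigma)$ of conjugacy classes of \emph{all} finite subgroups.

There are three parts to our results. Theorem \ref{th-exact} is an exact formula for every abelian group and signature. Theorem \ref{th-uniform} shows that, for any group of order $n$, the quotient genus and the conjugacy classes of the branch elements determine an action up to $\exp(O(\sqrt n\log^{3/2}n))$ possibilities. From this we deduce our main result, Theorem \ref{th-main}: for an absolute constant $\delta>0$, the proportion of non-abelian classes is $O(e^{-\delta\sqrt\sigma})$, and
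\[
N(\sigma)=\bigl(1+O(e^{-\delta\sqrt\sigma})\bigr)\sum_A\frac{\epsilon(A)\,Z(A,\sigma)}{|A|\,|\aut(A)|}.
\]
Here $A$ runs over the abelian groups satisfying a divisibility condition, $\epsilon(A)$ is $1$ or $2$, and $Z(A,\sigma)$ is a coefficient of the product (\ref{eq-Z}). The size of $N(\sigma)$ depends on the arithmetic of $\sigma-1$. By Theorem \ref{th-growth},
\[
2^{(\sqrt8-o(1))\sqrt\sigma}\le N(\sigma)\le2^{(4+o(1))\sqrt\sigma},
\]
and both constants are sharp. Along a set of genera of density one there are $2^{(\sqrt8+o(1))\sqrt\sigma}$ classes, of which $2^{(\sqrt5+o(1))\sqrt\sigma}$ are non-abelian.

We do not obtain an exact count for non-abelian groups, and we have not optimized $\delta$. The asymptotic results use Pyber's bound on the number of groups of a given order, which depends on the classification of finite simple groups.

One reason to study $N(\sigma)$ is that the finite subgroups index the equisymmetric strata of moduli space \cite{Bro1}. The number of strata satisfies the same asymptotic formula (Example \ref{ex-strata}). Extensive computations exist in low genus \cite{Bro2,Breu,CGP}. In arbitrary genus, Anderson and Wootton \cite{AW} proved a quadratic lower bound for the number of actions, counted by group and signature. Kong, Liu and Wang \cite{KLW} recently gave an upper bound, exponential in $\sigma$, for the number of conjugacy classes of periodic elements; Example \ref{ex-periodic} gives its true growth. We know of no earlier determination of the growth of $N(\sigma)$.

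Complete invariants for abelian actions are due to Edmonds \cite{Ed}; see also Costa and Natanzon \cite{CN} and Vinberg \cite{Vin}, and \cite{HR} for recent work on quotients of genus zero. Theorem \ref{th-exact} is a short consequence of that classification. For a fixed non-abelian group, actions are classified when the branch points or handles are sufficiently numerous, by Conway and Parker (see the appendix of \cite{FV}), Dunfield and Thurston \cite{DT}, and Catanese, L\"onne and Perroni \cite{CLP}. These theorems do not suffice here, since in a typical action both the group order and the number of branch points have size $\sqrt\sigma$. We borrow from them the devices of conjugating a block with product one and of splitting off trivial handles. We combine these with a growth argument for subset products in the spirit of Olson \cite{Ol}.

\section{Reduction to generating vectors}

\subsection{Generating vectors and their data}

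Let $G$ be a group of order $n$. For $g\in G$ define the \emph{weight} $w(g)=1-1/o(g)$. Weights of conjugacy classes are defined in the same way, and the weight of a multiset is the sum of the weights of its members. A \emph{generating vector} is a tuple $(a_1,b_1,\dots,a_\rho,b_\rho,c_1,\dots,c_r)$ generating $G$, with all $c_j\ne1$ and $\prod[a_i,b_i]\prod c_j=1$, where $[a,b]=aba^{-1}b^{-1}$. Its signature is $(\rho:o(c_1),\dots,o(c_r))$, with the periods unordered. If $M$ is the multiset of conjugacy classes of the $c_j$, the vector defines an action on a surface whose genus $\sigma$ is given by the Riemann--Hurwitz equation
\begin{equation}\label{eq-RH}
2\rho+w(M)=\frac{2\sigma-2}{n}+2 .
\end{equation}
Two vectors are \emph{strictly equivalent} if they are related by an orientation preserving homeomorphism of the punctured quotient surface. Let $N(G,\sigma)$ be the number of conjugacy classes of subgroups of $\mathcal M_\sigma$ isomorphic to $G$. By Nielsen realization \cite{K}, it equals the number of $\aut(G)$-orbits of strict classes satisfying (\ref{eq-RH}); see \cite{Bro2} or \cite[Section 2]{BW}.

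A \emph{datum} is any pair $(\rho,M)$ satisfying (\ref{eq-RH}), where $\rho\ge0$ is an integer and $M$ is a multiset of non-trivial conjugacy classes. It need not come from a vector. The number of data is the coefficient
\begin{equation}\label{eq-Z}
Z(G,\sigma)=[x^{2\sigma-2+2n}]\ \frac1{1-x^{2n}}\prod_{C\ne\{1\}}\frac1{1-x^{nw(C)}} .
\end{equation}
By Hurwitz's inequality it vanishes unless $n\le84(\sigma-1)$.

\subsection{Words and moves}

A \emph{word} is a finite sequence of letters. Each letter is either a \emph{handle} $(a|b)$ with $a,b\in G$, of value $[a,b]$, or a \emph{branch letter} $c\ne1$, of value $c$. The ordered product of the values in a word $X$ is written $\partial X$. A word describes a homomorphism to $G$ from the fundamental group of a boundary connected sum of one-holed tori and punctured discs, based on the boundary. We write $X\sim Y$ if the homomorphisms are related by a homeomorphism fixing the boundary.

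A subword may always be replaced by an equivalent one. Generating vectors are words of value $1$, and equivalent vectors are strictly equivalent. Let $X^g$ be obtained from $X$ by replacing each entry $x$ by $g^{-1}xg$. We use three moves.

\begin{itemize}
\item[(M1)] $XY\sim YX^{\partial Y}$. In particular, any subsequence of letters can be brought to the front unchanged and in order, and $XB\sim BX$ if $\partial B=1$.
\item[(M2)] $(a_1|b_1)(a_2|b_2)\sim(a_1a_2\,|\,va_2)(va_2v^{-1}\,|\,b_2v^{-1})$, where $v=a_2^{-1}b_1$.
\item[(M3)] If $B$ consists of branch letters, $\partial B=1$, and $g$ lies in the group generated by the entries of $X$, then $XB\sim XB^g$.
\end{itemize}

The first is a half twist. The second is an automorphism of the free group on $a_1,b_1,a_2,b_2$ fixing $[a_1,b_1][a_2,b_2]$, and so is induced by a homeomorphism \cite{ZVC}. For the third, push the disc carrying $B$ around a loop with image $g^{\pm1}$ in the rest of the surface. Since $\partial B=1$, the homomorphism on the rest extends over the filled disc, so the entries of $X$ do not change. The path from the base point to the disc changes by the loop, which conjugates $B$.

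\section{The abelian case}

In this section groups are written additively. Let $Q$ be a finite abelian group. For $\omega\in\Lambda^2Q$ let $\omega_p$ be its image in $\Lambda^2(Q/pQ)$, and put
\[
\rho(\omega)=\max_p\bigl(\dim_{\mathbb F_p}Q/pQ-\tfrac12\operatorname{rank}\omega_p\bigr).
\]
To a generating vector $(A_i,B_i,C_j)$ of an abelian group $G$ attach the multiset $M$ of the $C_j$, and the image $\omega$ of $\sum A_i\wedge B_i$ in $\Lambda^2(G/\langle M\rangle)$. The following is essentially known \cite{Ed,Vin}. We derive it from Edmonds' theorem on free actions, which says that two generating $2\rho$-tuples of $Q$ are in the same $Sp(2\rho,\mathbb Z)$-orbit if and only if they have the same $\sum A_i\wedge B_i$.

\begin{proposition}\label{pr-class}
The strict classes of generating vectors of $G$ with quotient genus $\rho$ correspond bijectively to the pairs $(M,\omega)$, where $M$ is a multiset in $G\setminus\{0\}$ with sum $0$, $\omega\in\Lambda^2(G/\langle M\rangle)$, and $\rho(\omega)\le\rho$.
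\end{proposition}

\begin{proof}
Strict equivalence is generated by permuting the $C_j$, applying $Sp(2\rho,\mathbb Z)$ to the $A_i,B_i$, and adding a $C_j$ to an $A_i$ or $B_i$ \cite[Section 2.3]{BW}. So a strict class is given by $M$ and an $Sp(2\rho,\mathbb Z)$-orbit of generating tuples of $Q=G/\langle M\rangle$. By Edmonds' theorem it remains to see which $\omega$ occur. We may treat each prime separately, so let $Q$ be a $p$-group, $d=\dim Q/pQ$ and $2u=\operatorname{rank}\omega_p$.

A generating tuple embeds the dual of $Q/pQ$ in the symplectic space $\mathbb F_p^{2\rho}$, with induced form $\omega_p$. The radical then has dimension $d-2u\le2\rho-d$, so $d-u\le\rho$.

Conversely, lift $\omega$ through a surjection $\mathbb Z_p^d\to Q$. The lift has the form $\sum\lambda_ix_i\wedge y_i$ in some basis consisting of the $x_i,y_i$ and, if $d$ is odd, one more vector $z$. Use the pairs $(x_i,\lambda_iy_i)$, a pair $(y_i,0)$ for each non-unit $\lambda_i$, and $(z,0)$ if $d$ is odd. These $d-u$ pairs generate $Q$ and give $\omega$. Complete them with pairs $(0,0)$.
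\end{proof}

For $\phi\in\aut(G)$ let $\mu_\phi$ be the M\"obius function of the lattice of $\phi$-invariant subgroups. For such a subgroup $E$, let $h_\rho(\phi,E)$ be the number of $\phi$-fixed $\omega\in\Lambda^2(G/E)$ with $\rho(\omega)\le\rho$, and put
\[
P_{\phi,E}=\frac1{|E|}\sum_{\chi\in\widehat E}\ \prod_O\Bigl(1-\chi\bigl(\textstyle\sum_{g\in O}g\bigr)\,x_{o(O)}^{|O|}\Bigr)^{-1}.
\]
Here $O$ runs over the $\phi$-orbits in $E\setminus\{0\}$, $o(O)$ is the common order of the elements of $O$, and $x_2,x_3,\dots$ are variables.

\begin{theorem}\label{th-exact}
Let $G$ be any finite abelian group. The number of conjugacy classes of subgroups of $\mathcal M_\sigma$ isomorphic to $G$ with a given signature $(\rho:m_1,\dots,m_r)$ satisfying (\ref{eq-RH}) is the coefficient of $x_{m_1}\cdots x_{m_r}$ in
\[
\frac1{|\aut(G)|}\sum_{\phi\in\aut(G)}\ \sum_{E'\le E}\mu_\phi(E',E)\,h_\rho(\phi,E)\,P_{\phi,E'},
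\]
where $E'$ and $E$ run over the $\phi$-invariant subgroups.
\end{theorem}

\begin{proof}
By orthogonality of characters, $P_{\phi,E'}$ enumerates the $\phi$-invariant multisets in $E'\setminus\{0\}$ with sum $0$. By M\"obius inversion, $\sum_{E'}\mu_\phi(E',E)P_{\phi,E'}$ enumerates those which generate $E$. So the inner sum enumerates the pairs $(M,\omega)$ of Proposition \ref{pr-class} fixed by $\phi$. Now apply Burnside's lemma.
\end{proof}

\section{The general case}

Let $G$ be any group of order $n\ge2$. All implied constants are absolute unless otherwise stated.

\subsection{Reduced words}

A word is \emph{pure} if its letters are all of one kind. The \emph{lead} of $(a|b)$ is $a$, and the lead of a branch letter $c$ is $c$. For a pure word $X$, let $V(X)$ be the set of leads of first letters of words equivalent to $X$. Call $X$ \emph{reduced} if no equivalent word has a non-empty subsequence whose leads, multiplied in order, give $1$. Subwords of a word equivalent to a reduced word are reduced.

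By (M1), the lead of every letter of $X$ lies in $V(X)$. For a word of handles, the ordered product of the leads of any non-empty subsequence also lies in $V(X)$: bring the subsequence to the front and apply (M2) from right to left. Hence a pure word $X$ which is not reduced satisfies
\begin{equation}\label{eq-split}
X\sim(1|b)X'\qquad\text{or}\qquad X\sim BX'\quad(B\ne\emptyset,\ \partial B=1),
\end{equation}
according as it consists of handles or of branch letters.

We need Kemperman's theorem \cite{Kem}: if $P,P'$ are finite subsets of a group, both containing $1$, and $xx'=1$ with $x\in P$, $x'\in P'$ forces $x=x'=1$, then $|PP'|\ge|P|+|P'|-1$.

\begin{lemma}\label{lm-greedy}
Let $s\ge4$ and $m=\lceil4n/s\rceil\lceil\log_{3/2}s\rceil$. Every reduced word $X$ is equivalent to a word $X'X''$ where $X'$ has length at most $m$ and $|V(X'')|<s$.
\end{lemma}

\begin{proof}
Suppose not. Then we can build $X'$ one letter at a time, for $m$ steps, each time choosing the new lead freely from a set $V(X'')$ of at least $s$ elements.

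We proceed in rounds. A round begins with $P=\{1\}$, and choosing a lead $x$ replaces $P$ by $P\cup Px$. Thus $P$ is the set of ordered subproducts of the leads of the round. Since $\sum_{x\in G}|P\cap Px|=|P|^2$, some available $x$ has $|P\cap Px|\le|P|^2/s$. While $|P|\le s/2$, this choice multiplies $|P|$ by at least $3/2$. We end the round when $|P|>s/2$, which takes at most $\lceil\log_{3/2}s\rceil$ steps.

So we can complete $q=\lceil4n/s\rceil$ rounds, with sets $P_1,\dots,P_q$. As $X$ is reduced, Kemperman's theorem applies to each pair $P_1\cdots P_{i-1}$, $P_i$. Therefore
\[
n\ge|P_1\cdots P_q|\ge1+q(s/2-1)\ge1+qs/4>n,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lm-reduced}
The reduced words fall into at most $\exp(O(\sqrt n\log^{3/2}n))$ equivalence classes.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm-greedy} with $s=4+\lceil\sqrt{n\log n}\,\rceil$, so that $m=O(s)$. There are $n^{O(s)}$ choices for $X'$. Since $X''$ is reduced, the products of the leads of its non-empty initial segments are distinct and non-trivial.

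If $X''$ consists of handles, these products lie in $V(X'')$. So $X''$ has length less than $s$, and there are $n^{O(s)}$ choices.

If $X''$ consists of branch letters, it has length less than $n$. Fix a total order on $G$, and replace $X''$ by the lexicographically first equivalent word. That word is non-decreasing, because $cd\sim d\,c^d$. It is therefore specified by fewer than $s$ elements and their multiplicities, which gives at most $n^{2s}$ choices.
\end{proof}

\subsection{A uniform bound}

\begin{theorem}\label{th-uniform}
For every $\rho$ and every multiset $M$ of conjugacy classes, the generating vectors of $G$ with quotient genus $\rho$ and multiset $M$ fall into at most $\exp(O(\sqrt n\log^{3/2}n))$ strict classes.
\end{theorem}

\begin{proof}
Choose at most $\log_2n$ letters of the vector whose entries generate $G$. By (M1) the vector is equivalent to $X_0HT$, where $X_0$ consists of these letters, $H$ of handles and $T$ of branch letters.

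By (\ref{eq-split}), $H\sim H_0H_1$, where $H_1$ is reduced and $H_0$ consists of letters $(1|b)$. Such letters can be permuted freely by (M1), and (M2) gives
\[
(1|b_1)(1|b_2)\sim(1|b_1)(1|b_2b_1^{-1}).
\]
So any $b$ lying in the group generated by the others can be replaced by $1$. We may thus assume that all letters of $H_0$ after the first $\log_2n$ are $(1|1)$. Put $X=X_0H_0H_1$.

Choose a representative of each conjugacy class, and call a word \emph{standard} if it is a non-decreasing sequence of representatives. Write $XT\sim XUT_1$ with $U$ standard and as long as possible. We claim that $T_1$ is reduced. Otherwise $T_1\sim BT_2$ with $B\ne\emptyset$ and $\partial B=1$. The entries of $X$ generate $G$, so by (M3) we may assume that $B=cB'$ with $c$ a representative. Write $U=U_1U_2$ so that $U_1cU_2$ is standard. By (M1),
\[
UB\sim U_1\,cB'\,U_2\sim U_1cU_2\,(B')^{\partial U_2},
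\]
contradicting the choice of $U$.

There are $\exp(O(\log^2n))$ choices for $X_0$ and the non-trivial letters of $H_0$. Lemma \ref{lm-reduced} bounds the choices for $H_1$ and $T_1$ up to equivalence. After these choices, $\rho$ determines the number of letters $(1|1)$, and $M$ determines $U$.
\end{proof}

\begin{corollary}\label{cor-datum}
For any $G$, each datum in genus $\sigma$ belongs to at most $\exp(O(\sigma^{1/3}\log^{3/2}\sigma))$ strict classes.
\end{corollary}

\begin{proof}
If $n\le\sigma^{2/3}$, use Theorem \ref{th-uniform}. If $\sigma^{2/3}<n\le84\sigma$, there are at most $n^{2\rho+r}$ vectors, and $2\rho+r\le4\sigma/n+4$ by (\ref{eq-RH}).
\end{proof}

\section{Enumeration in large genus}

\begin{notation}
In this section $\sigma$ is large, and $\delta$ is a positive absolute constant which may change from line to line. We put $\gamma=\sqrt8\log2=1.9605\ldots$. The group $G$ has order $n$, exponent $\exp G$ and $k(G)$ conjugacy classes. Sums over $C$ run over the non-trivial classes, and $w_C=w(C)\in[\frac12,1)$.
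\end{notation}

\subsection{The exponent of a group}

Put $\ell(u)=-\log(1-e^{-u})$, and for $G\ne1$ define
\[
F_G(t)=\frac{2\sigma}nt+\sum_C\ell(w_Ct),\qquad\Phi(G)=\min_{t>0}F_G(t).
\]
The minimum is attained at the point $t_G$ where
\begin{equation}\label{eq-saddle}
\sum_C\frac{w_C}{e^{w_Ct_G}-1}=\frac{2\sigma}n .
\end{equation}
A datum is determined by $M$, and has $w(M)\le2\sigma/n+2$. The sum of $e^{-tw(M)}$ over all multisets is $\exp\sum_C\ell(w_Ct)$. Hence
\begin{equation}\label{eq-rankin}
Z(G,\sigma)\le e^{F_G(t)+2t}\qquad(t>0).
\end{equation}

Let
\[
f(z)=\inf_{u>0}\bigl(zu+\ell(u)\bigr)=(1+z)\log(1+z)-z\log z,\qquad\psi(z)=f(z)/\sqrt z.
\]
For $z>0$ the infimum is attained where $z=1/(e^u-1)$. The function
\[
\psi(e^{2u})=2\cosh u\log(2\cosh u)-2u\sinh u
\]
is even. For $u>0$ its derivative is $2\sinh u\,\bigl(\log(1+q)-2uq/(1-q)\bigr)$, where $q=e^{-2u}$. This is negative, since $\log(1+q)<q$ and $2u>1-q$. So $\psi$ has its maximum $2\log2$ at $z=1$, and decreases to $0$ on both sides.

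\begin{lemma}\label{lm-Phi}
Put $\nu(G)=\frac1n\sum_C1/w_C$.
\begin{enumerate}
\item $\Phi(G)$ is the maximum of $\sum f(z_C)$ over $z_C\ge0$ with $\sum w_Cz_C\le2\sigma/n$.
\item $\Phi(G)\le\gamma\sqrt{\nu(G)\sigma}$.
\item If $k(G)\le\kappa n$ then $\Phi(G)\le2\sqrt{\kappa\sigma}\,\psi(4\sigma/(\kappa n^2))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing $f(z_C)\le z_Cw_Ct_G+\ell(w_Ct_G)$ gives $\sum f(z_C)\le\Phi(G)$. By (\ref{eq-saddle}), equality holds for $z_C=1/(e^{w_Ct_G}-1)$. This proves (1). Part (2) follows from $f(z)\le2\log2\sqrt z$ and the Cauchy--Schwarz inequality. For (3), minimize the right side of $F_G(t)\le2\sigma t/n+\kappa n\,\ell(t/2)$.
\end{proof}

Fix $K\ge4$ with $\psi(4K^2)\le\frac14$ and $\psi(4/K^2)\le\frac14$. Say that $G$ has \emph{middle order} if $\sqrt\sigma/K\le n\le K\sqrt\sigma$. For other groups, part (3) with $\kappa=1$ gives $\Phi(G)\le\frac12\sqrt\sigma$. The value of $t$ used there is $2\log(1+n^2/(4\sigma))$, so (\ref{eq-rankin}) gives $\log Z(G,\sigma)\le\frac12\sqrt\sigma+O(\log\sigma)$ for $n\le84\sigma$. By Pyber \cite{Py}, there are $\exp(O(\log^3\sigma))$ groups of order at most $84\sigma$. With Corollary \ref{cor-datum} we obtain
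\begin{equation}\label{eq-outside}
\sum_{G\text{ not of middle order}}\bigl(N(G,\sigma)+Z(G,\sigma)\bigr)=O(e^{\sqrt\sigma}).
\end{equation}

The function $w/(e^{wt}-1)$ decreases in $w$, so (\ref{eq-saddle}) implies
\begin{equation}\label{eq-t}
\frac{k(G)-1}{e^{t_G}-1}\le\frac{2\sigma}n\le\frac n{e^{t_G/2}-1}.
\end{equation}
For $G$ of middle order we get $t_G=O(1)$, and hence
\begin{equation}\label{eq-upper}
Z(G,\sigma)=O(e^{\Phi(G)}),\qquad\log N(G,\sigma)\le\Phi(G)+o(\sqrt\sigma).
\end{equation}
If moreover $k(G)\ge n/2$, then $t_G\ge\delta$.

\subsection{Admissible groups}

Let $A$ be abelian with invariant factors $n_1,n_2,\dots$, where $n_{i+1}\mid n_i$ and $n_2=1$ if $A$ is cyclic. Thus $n_1=\exp A$. Put $\epsilon(A)=2$ if $n_1/n_2$ is even, and $\epsilon(A)=1$ otherwise. Call $A$ \emph{admissible} if
\[
\epsilon(A)\,|A|/n_1\quad\text{divides}\quad2\sigma-2 .
\]
Congruences of this kind go back to Kulkarni \cite{Ku}.

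\begin{lemma}\label{lm-char}
The characters of $A$ fixed by $\aut(A)$ are the trivial one and, if $\epsilon(A)=2$, the character $\chi_0(g)=(-1)^{n_1w(g)}$. If $A$ acts on $S$, then $A$ is admissible.
\end{lemma}

\begin{proof}
A fixed character $\chi$ is fixed by inversion, so $\chi^2=1$. Let $g_1,g_2,\dots$ be a basis of the Sylow $2$-subgroup, with $g_1$ of largest order. The automorphisms $g_1\mapsto g_1+g_i$ show that $\chi(g_i)=1$ for $i>1$. If $\epsilon(A)=1$, either $|A|$ is odd or two basis elements have the largest order, and so $\chi$ is trivial. If $\epsilon(A)=2$, the remaining non-trivial candidate takes the value $-1$ exactly when $n_1/o(g)$ is odd. This is $\chi_0$, which is visibly fixed.

For the last statement, (\ref{eq-RH}) gives
\begin{equation}\label{eq-parity}
(2\sigma-2)\,n_1/|A|=n_1(2\rho-2)+n_1w(M).
\end{equation}
The right side is an integer. It is even if $\epsilon(A)=2$ and $M$ has sum $0$.
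\end{proof}

Below, $D_4$ denotes the dihedral group of order $8$.

\begin{lemma}\label{lm-lower}
Let $G$ have middle order, with no prime factor of $n$ exceeding $2\sigma^{1/4}$. Suppose that $G$ is an admissible abelian group, or that $G=D_4\times C_m$ with $m$ odd. Then
\[
\log N(G,\sigma)\ge\Phi(G)-O(\sigma^{1/4}\log\sigma).
\]
\end{lemma}

\begin{proof}
Put $d=\exp G$. In both cases $G$ has an element of order $d$, and $n/d$ divides $2\sigma-2$. We first show how to complete a multiset $M$ to the datum of a generating vector.

List representatives of the members of $M$. Append at most $\log_2n$ generators of $G$, and then the inverse of the total product if this is not $1$. Let $\Delta$ denote $(2\sigma-2)/n+2$ minus the weight of the current list. Then $d\Delta$ is an integer. It is even if $d$ is odd, and by Lemma \ref{lm-char} it is even if $G$ is abelian with $\epsilon(G)=2$.

In the remaining cases there are three elements with product $1$ whose total weight is an odd multiple of $1/d$. In the abelian case take two basis elements of largest $2$-power order and the inverse of their product. In $D_4$ take two reflections and a rotation of order $4$. Appending these if necessary, we have $\Delta/2\in\frac1d\mathbb Z$.

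Write $d=p_1p_2\cdots p_j$ with the $p_i$ prime, and put $q_i=p_1\cdots p_i$. A pair $g,g^{-1}$ with $o(g)=q_i$ has weight $2-2/q_i$. Every element of $\frac1d\mathbb Z/\mathbb Z$ has the form $\sum d_i/q_i$ with $0\le d_i<p_i$. So appending at most $\sum p_i$ pairs makes $\Delta$ an even integer. Only $O(1)$ of the $p_i$ exceed $\sigma^{1/8}$, so the total number of appended elements is at most some $L=O(\sigma^{1/4})$.

If $w(M)\le2\sigma/n-L$, then $\Delta\ge0$, and adding $\Delta/2$ handles $(1|1)$ gives a generating vector in genus $\sigma$. Each resulting datum arises from at most $n^L$ multisets $M$. Each conjugacy class of subgroups accounts for at most $|\aut(G)|\le n^{\log_2n}$ data. It therefore suffices to find $\exp(\Phi(G)-O(\sigma^{1/4}\log\sigma))$ multisets of weight at most $2\sigma/n-L$.

Let $t=t_G$. Since $k(G)\ge n/2$, we have $\delta\le t=O(1)$. Give each multiset $M$ the probability
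\[
\exp\Bigl(-tw(M)-\sum_C\ell(w_Ct)\Bigr).
\]
The multiplicities are then independent geometric variables of bounded variance, and $w(M)$ has mean $2\sigma/n$ by (\ref{eq-saddle}). By Chebyshev's inequality, $w(M)=2\sigma/n+O(\sqrt n)$ with probability at least $\frac12$. Each such $M$ has probability $\exp(-\Phi(G)+O(\sqrt n))$, so there are at least $\exp(\Phi(G)-O(\sqrt n))$ of them. Deleting $O(\sigma^{1/4})$ members from each brings its weight below $2\sigma/n-L$, by a map which is at most $n^{O(\sigma^{1/4})}$ to one.
\end{proof}

Let $\Phi_\sigma$ be the supremum of $\Phi(A)$ over the non-trivial admissible abelian groups.

\begin{proposition}\label{pr-lower}
We have $\Phi_\sigma\ge\gamma\sqrt\sigma-O(\sigma^{1/4})$, and
\[
\log N(\sigma)\ge\Phi_\sigma-O(\sigma^{1/4}\log\sigma).
\]
\end{proposition}

\begin{proof}
Let $q=\lfloor(2\sigma)^{1/4}\rfloor$. The cyclic group $C_{q^2}$ is admissible. Taking all $z_C=1$ in Lemma \ref{lm-Phi}(1) gives
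\[
\Phi(C_{q^2})\ge(q^2-1)\,2\log2=\gamma\sqrt\sigma-O(\sigma^{1/4}).
\]
Hence $\Phi_\sigma=\Phi(A)$ for some admissible $A$ of middle order $n$. If no prime factor of $n$ exceeds $2\sigma^{1/4}$, apply Lemma \ref{lm-lower} to $A$.

Suppose instead that $p\mid n$ with $p>2\sigma^{1/4}$. For $m\mid n_1$, at most $mn/n_1$ elements of $A$ have order dividing $m$. Writing $\tau$ for the number of divisors, we get
\begin{equation}\label{eq-nu}
\nu(A)\le1+\frac2n\sum_{g\in A}\frac1{o(g)}\le1+\frac{2\tau(n_1)}{n_1}.
\end{equation}
By multiplicativity, $\tau(n_1)/n_1\le2/p$. Lemma \ref{lm-Phi}(2) now gives $\Phi_\sigma\le\gamma\sqrt\sigma+O(\sigma^{1/4})$, and we apply Lemma \ref{lm-lower} to $C_{q^2}$.
\end{proof}

\subsection{Non-abelian groups}

Non-linear irreducible characters have degree at least $2$. This gives the familiar bound
\begin{equation}\label{eq-k}
k(G)\le\frac n4\Bigl(1+\frac3{|G'|}\Bigr).
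\end{equation}

\begin{proposition}\label{pr-gap}
If a non-abelian group $G$ of middle order acts on $S$, then $\Phi(G)\le\Phi_\sigma-\delta\sqrt\sigma$.
\end{proposition}

\begin{proof}
If $|G'|\ge4$, then $\nu(G)\le2k(G)/n\le\frac78$.

If $|G'|=3$, then $k(G)\le n/2$. Two involutions in the same coset of $G'$ are conjugate, by Sylow's theorem in a group of order $6$. So there are at most $n/3$ classes of involutions, and $\nu(G)\le\frac32\cdot\frac12+\frac12\cdot\frac13=\frac{11}{12}$. In both cases Lemma \ref{lm-Phi}(2) and Proposition \ref{pr-lower} give the result.

Now let $|G'|=2$. If $n\le\sqrt\sigma$, then Lemma \ref{lm-Phi}(3) with $\kappa=\frac58$ gives
\[
\Phi(G)\le\sqrt{5/2}\;\psi(32/5)\sqrt\sigma<1.84\sqrt\sigma,
\]
which suffices. So assume $n>\sqrt\sigma$. We compare $G$ with $A=G/G'$. The subgroup $G'$ lies in the centre $Z(G)$, and $G/Z(G)$ is a non-cyclic elementary abelian $2$-group.

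We first check that $A$ is admissible. Let $n_1,n_2,\dots$ be its invariant factors. For a generating vector of $G$, equation (\ref{eq-RH}) gives
\[
(2\sigma-2)\,n_1/|A|=2n_1(2\rho-2+r)-\sum_j2n_1/o(c_j).
\]
This is an integer, with the parity of the number of $j$ such that $c_j^{n_1}\ne1$. Suppose $\epsilon(A)=2$. As $n_2$ is even, $4\mid n_1$. Then $g\mapsto g^{n_1}$ is a homomorphism $G\to G'$, because $\binom{n_1}2$ is even. Applying it to the relation $\prod[a_i,b_i]\prod c_j=1$ shows that the number of such $j$ is even. Thus $A$ is admissible, and $\Phi(A)\le\Phi_\sigma$.

Over each element of $A$ lies one class of $G$, except that there are two over each of the at most $n/8$ elements of $Z(G)/G'$. A class over $a$ has weight at least $w(a)$. With $t=t_A$ and $y=e^{-t}$, it follows that
\[
\Phi(G)\le F_G(2t)\le\frac{4\sigma}nt+\sum_{a\ne0}\ell(2w(a)t)+\frac n8\ell(t).
\]
Since $\ell(u)-\ell(2u)=\log(1+e^{-u})$, we obtain
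\begin{align*}
\Phi(A)-\Phi(G)&\ge\Bigl(\frac n2-1\Bigr)\log(1+y)+\frac n8\log(1-y)\\
&\ge\frac n8\log\bigl((1+y)^4(1-y)\bigr)-1.
\end{align*}
By (\ref{eq-t}) for $A$, we have $y\ge\delta$ and $y/(1-y)\le8\sigma/(n(n-2))\le9$, so that $y\le0.9$. The function $\log((1+y)^4(1-y))$ is concave, vanishes at $0$, and is positive at $0.9$. Hence $\Phi(A)-\Phi(G)\ge\delta n$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proposition}\label{pr-abelian}
If $A$ is an admissible abelian group of middle order, then
\[
N(A,\sigma)=\frac{\epsilon(A)\,Z(A,\sigma)}{|A|\,|\aut(A)|}+O\bigl(e^{\Phi(A)-\delta\sqrt\sigma}\bigr).
\]
\end{proposition}

\begin{proof}
Put $n=|A|$, $t=t_A$ and $y_g=e^{-tw(g)}$, so that $\delta\le y_g\le1-\delta$ for $g\ne0$. Call a quantity \emph{negligible} if it is $O(e^{\Phi(A)-\delta\sqrt\sigma})$. The number of data with sum $0$ is $\frac1n\sum_{\chi\in\widehat A}Z_\chi$, where
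\[
Z_\chi=[x^{2\sigma-2+2n}]\ \frac1{1-x^{2n}}\prod_{g\ne0}\frac1{1-\chi(g)x^{nw(g)}} .
\]
If $\epsilon(A)=2$, then (\ref{eq-parity}) and admissibility show that $n_1w(M)$ is even for every datum. So each of the $\epsilon(A)$ characters fixed by $\aut(A)$ has $Z_\chi=Z(A,\sigma)$.

Suppose that $\chi\circ\phi\ne\chi$ for some $\phi\in\aut(A)$. Cauchy's estimate gives
\[
|Z_\chi|\le O(e^{\Phi(A)})\max_{|x|=e^{-t/n}}\ \prod_{g\ne0}\frac{1-y_g}{|1-\chi(g)x^{nw(g)}|},
\]
and every factor is at most $1$. The non-trivial character $\chi(\phi g)/\chi(g)$ has mean $0$, so its real part is at most $\frac12$ for at least $n/3$ elements $g$. For these, $|\chi(\phi g)-\chi(g)|\ge1$ and $w(\phi g)=w(g)$. Now $|1-y\xi|^2=(1-y)^2+y|1-\xi|^2$ when $|\xi|=1$. Hence, for any $x$, one of the factors belonging to $g$ and $\phi g$ is at most $1-\delta$. At least $n/6$ factors are this small, so $Z_\chi$ is negligible. The number of data with sum $0$ is therefore $\epsilon(A)Z(A,\sigma)/n$, up to a negligible error.

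Call a datum \emph{bad} if $M$ lies in a proper subgroup or is fixed by some $\phi\ne1$. There are $\exp(O(\log^2n))$ subgroups and automorphisms, and for each we repeat the argument for (\ref{eq-rankin}). Restricting to a proper subgroup deletes at least $n/2$ terms $\ell(w(g)t)$ from $F_A(t)$. An automorphism $\phi\ne1$ moves at least $n/2$ elements. Restricting to $\phi$-fixed multisets replaces the $j$ equal terms $\ell(wt)$ of an orbit of length $j\ge2$ by the single term $\ell(jwt)\le\frac j2\ell(wt)$. In either case the exponent drops by $\delta n$. So the number of bad data is negligible, and by Corollary \ref{cor-datum} so is the number of strict classes belonging to them.

By Proposition \ref{pr-class}, each remaining datum with sum $0$ belongs to exactly one strict class. The group $\aut(A)$ permutes these classes freely, and the result follows.
\end{proof}

Let $N_{\rm na}(\sigma)$ be the number of conjugacy classes of non-abelian finite subgroups of $\mathcal M_\sigma$.

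\begin{theorem}\label{th-main}
There is an absolute constant $\delta>0$ such that, as $\sigma\to\infty$,
\[
N_{\rm na}(\sigma)=O\bigl(e^{-\delta\sqrt\sigma}N(\sigma)\bigr)
\]
and
\[
N(\sigma)=\bigl(1+O(e^{-\delta\sqrt\sigma})\bigr)\sum_A\frac{\epsilon(A)\,Z(A,\sigma)}{|A|\,|\aut(A)|},
\]
where $A$ runs over the isomorphism classes of admissible abelian groups. Moreover,
\[
\log N(\sigma)=\Phi_\sigma+O(\sigma^{1/4}\log\sigma).
\]
\end{theorem}

\begin{proof}
There are $\exp(O(\log^3\sigma))$ groups to consider. By (\ref{eq-outside}), (\ref{eq-upper}) and Proposition \ref{pr-gap}, we have $N_{\rm na}(\sigma)=O(e^{\Phi_\sigma-\delta\sqrt\sigma})$. By (\ref{eq-outside}), Lemma \ref{lm-char} and Proposition \ref{pr-abelian}, the number of abelian classes differs from the displayed sum by $O(e^{\Phi_\sigma-\delta\sqrt\sigma})$. Proposition \ref{pr-lower} shows that both errors are $O(e^{-\delta\sqrt\sigma}N(\sigma))$, after decreasing $\delta$.

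Finally, the sum is at most $\exp(\Phi_\sigma+O(\log^3\sigma))$ by (\ref{eq-outside}) and (\ref{eq-upper}). With Proposition \ref{pr-lower} this gives the last statement.
\end{proof}

\subsection{Growth rates}

The \emph{$m$-part} of an integer is its largest divisor composed of primes dividing $m$. Call a sequence of genera tending to infinity \emph{generic} if, for each fixed $m$, the $m$-part of $\sigma-1$ is $o(\sqrt\sigma)$. For example, the genera for which $\sigma-1$ has no square divisor exceeding $\sigma^{1/4}$ form a generic sequence of density one.

\begin{theorem}\label{th-growth}
\begin{enumerate}
\item The lower limit of $\log_2N(\sigma)/\sqrt\sigma$ is $\sqrt8$, and the upper limit is $4$.
\item We have $\log_2N(\sigma)\sim\sqrt{8\sigma}$ along a sequence of genera if and only if the sequence is generic.
\item Along a generic sequence, $\log_2N_{\rm na}(\sigma)\sim\sqrt{5\sigma}$.
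\end{enumerate}
\end{theorem}

\begin{proof}
Since $\nu\le2$, we have $\Phi_\sigma\le4\log2\sqrt\sigma$. For $\sigma=4^j+1$ the group $A=C_2^{\,j+1}$ is admissible. Taking all $z_C=1$ gives $\Phi(A)\ge(2^{j+1}-1)2\log2=4\log2\sqrt\sigma-O(1)$. This proves the statement on the upper limit. The lower limit follows from Proposition \ref{pr-lower} and (2).

Consider a generic sequence, and groups $G$ of middle order which act on $S$ or are admissible. For these, $n/\exp G$ divides $2\sigma-2$, and is composed of primes dividing $\exp G$. So $\exp G\to\infty$ uniformly, and $G$ has an element $u$ whose order tends to infinity.

Fix $m$ and put $v=u^{m!}$. Every class of size at most $m$ lies in the centralizer of $v$. Within this centralizer, each coset of $\langle v\rangle$ contains at most $m!$ solutions of $g^{m!}=1$. There are at most $n/m$ classes of size greater than $m$. Hence at most $n/m+m!\,n/o(v)$ classes consist of elements of order at most $m$. As $1/w_C=1+1/(o(C)-1)$, we get
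\[
\nu(G)\le\frac{k(G)}n+\frac2m+\frac{m!}{o(v)} .
\]
Since $m$ is arbitrary, $\nu(G)\le1+o(1)$, and by (\ref{eq-k}) we have $\nu(G)\le\frac58+o(1)$ if $G$ is non-abelian. Lemma \ref{lm-Phi}(2), with (\ref{eq-outside}) and (\ref{eq-upper}), gives the upper bounds in (2) and (3).

The lower bound in (2) is Proposition \ref{pr-lower}. For (3), take $G=D_4\times C_{q^2}$, where $q$ is the largest odd integer with $20q^4\le\sigma$. This group has $5q^2$ classes. The choice $z_C=1$ gives $\Phi(G)\ge\sqrt{5\sigma}\log2-O(\sigma^{1/4})$, and Lemma \ref{lm-lower} applies.

Finally, suppose that a sequence is not generic. Then there is $m$ such that, for every sufficiently small fixed $\eta>0$ and along a subsequence, the $m$-part of $\sigma-1$ has a divisor $d$ with $\eta\sqrt\sigma/m\le d\le\eta\sqrt\sigma$. Let $A_0$ be abelian of order $d$ and exponent dividing $m$. Put $A=A_0\times C_q$ with $q=\lfloor\sqrt{2\sigma}/d\rfloor$, and $n=dq$. Then $n/\exp A$ divides $d$, so $A$ is admissible.

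We have $\sum_gw(g)\le n-d/m$. So in Lemma \ref{lm-Phi}(1) we may take every $z_C$ equal to
\[
z=\frac{2\sigma}{n(n-d/m)}=1+O(\eta).
\]
Now $n\sqrt z\ge\sqrt{2\sigma}\,(1+\eta/(3m^2))$, and $\psi(z)=2\log2-O(\eta^2)$. Therefore
\[
\Phi_\sigma\ge(n-1)\sqrt z\,\psi(z)\ge\gamma\sqrt\sigma\Bigl(1+\frac\eta{3m^2}-O(\eta^2)\Bigr)-O(1).
\]
For small $\eta$, Theorem \ref{th-main} shows that $\log_2N(\sigma)\sim\sqrt{8\sigma}$ fails.
\end{proof}

\section{Examples}

We close with one exact calculation and two applications of the asymptotic results.

\begin{example}
Let $G=C_2\times C_2$ and $\rho=0$, and write $x=x_2$. The prime $2$ is singular in the sense of \cite{BW}, but Theorem \ref{th-exact} needs no modification. Only $E=G$ contributes. The identity, each of the three involutions, and each of the two elements of order $3$ in $\aut(G)$ give respectively
\[
\frac{1+x^3}{(1-x^2)^3}-\frac3{1-x^2}+2,\qquad\frac{1+x^3}{(1-x^2)(1-x^4)}-\frac1{1-x^2},\qquad\frac1{1-x^3}-1 .
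\]
So the number of classes with $r$ branch points, in genus $r-3$, is the coefficient of $x^r$ in
\[
\frac{1+x^3}{(1-x^2)(1-x^4)(1-x^6)}-\frac1{1-x^2}=x^3+x^4+x^5+2x^6+\cdots.
\]
\end{example}

\begin{example}\label{ex-periodic}
In every genus, the number of conjugacy classes of elements of finite order in $\mathcal M_\sigma$ is
\[
2^{\sqrt{8\sigma}+O(\sigma^{1/4}\log\sigma)}.
\]
Indeed, it is within a factor $84\sigma$ of the number of classes of finite cyclic subgroups. The group $C_{q^2}$ in the proof of Proposition \ref{pr-lower} gives the lower bound. For the upper bound, $N(C_n,\sigma)\le Z(C_n,\sigma)$ by Proposition \ref{pr-class}. For $n$ of middle order, (\ref{eq-nu}) and $\tau(n)\le2\sqrt n$ give $\Phi(C_n)\le\gamma\sqrt\sigma+O(\sigma^{1/4})$. Now use (\ref{eq-outside}) and (\ref{eq-upper}).
\end{example}

\begin{example}\label{ex-strata}
The non-empty equisymmetric strata of moduli space correspond to the classes which occur as the full automorphism group of a Riemann surface \cite{Bro1}. By Singerman \cite{Si}, every signature with $2\rho+r\ge5$ is that of a maximal Fuchsian group, so every class with such a signature occurs. If $2\rho+r\le4$, then $n\ge\sigma-1$ by (\ref{eq-RH}), and these classes are covered by (\ref{eq-outside}). Hence the number of strata is $N(\sigma)-O(e^{\sqrt\sigma})$. It satisfies the formula of Theorem \ref{th-main}, and all but a proportion $O(e^{-\delta\sqrt\sigma})$ of the strata consist of surfaces whose full automorphism group is abelian.
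\end{example}

\end{document}
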